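\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fq}{\mathfrak{q}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

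\begin{document}

\title[Infinitely many band spectrum singularities]{Infinitely Many Band Spectrum Singularities for Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dispersion surfaces of $-\Delta+zV$, where $V\in C^\infty(\R^n,\R)$ is periodic and not constant. We prove that a type of singularity which is present at a given quasi-momentum for uncountably many couplings $z$ is present at infinitely many energies for all but countably many $z$. The proof continues the eigenvalues to imaginary coupling. As an application, each of the singularities that Drouot and Lyman found for the three cubic lattices occurs infinitely often, and the set of excluded potentials shrinks from a union of hyperplanes to a closed set of infinite codimension. For the simple cubic lattice, Lam\'e potentials show that exceptional couplings cannot be avoided.
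\end{abstract}

\maketitle

\section{Introduction}

An electron in a crystal is modeled by a Schr\"odinger operator
\[
H_z=-\Delta+zV,
\]
where $V\in C^\infty(\R^n,\R)$ is periodic with respect to a lattice $\Lambda$ and $z\in\R$ is the coupling. Floquet--Bloch theory reduces $H_z$ to its actions on the spaces
\[
L^2_k=\big\{f\in L^2_{\rm loc}(\R^n):\ f(x+v)=e^{ik\cdot v}f(x),\ v\in\Lambda\big\},\qquad k\in\R^n.
\]
On each of them the spectrum is discrete. The eigenvalues, as functions of $k$ modulo the dual lattice $\Lambda^*$, are the \emph{dispersion surfaces}, and together they make up the \emph{band spectrum}. Where several surfaces meet, wavepackets obey effective equations different from the usual ones. The best known example is the Dirac point of graphene.

Fefferman and Weinstein \cite{FW} constructed Dirac points for honeycomb potentials at all couplings outside a countable closed set. Drouot and Lyman \cite{DL} turned their method into a general framework and applied it in three dimensions. For potentials with cubic symmetry outside a finite union of hyperplanes, and for $z$ outside a discrete set, \cite[Theorem 2]{DL} provides:
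\begin{itemize}
\item two three-fold quadratic points for the simple cubic lattice;
\item one three-fold Weyl point, one two-fold quadratic point and one three-fold quadratic point for the body-centered cubic lattice;
\item one basin point for the face-centered cubic lattice.
\end{itemize}
These singularities are created at small $z$ from the lowest eigenvalue of $-\Delta$ at a vertex of the Brillouin zone, and then followed along the real $z$-axis. This gives no information on the other eigenvalues. Here we follow the singularities through the complex $z$-plane instead, and show that they return to the real axis on infinitely many other eigenvalues.

\subsection{Main results}
Let $z\in\R$, and let $E$ be an $L^2_K$-eigenvalue of $H_z$ of multiplicity $m$, with eigenspace $\cE$ and eigenprojector $\Pi$. Set
\begin{equation}\label{eq:MQ}
M(\kappa)=-\Pi(2i\kappa\cdot\nabla)\Pi\big|_{\cE},\qquad Q(\lambda,\kappa)=\det\big(\lambda-M(\kappa)\big).
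\end{equation}
The $m$ dispersion surfaces through $(K,E)$ are $E+\lambda_j(\kappa)+\cO(\|\kappa\|^2)$ at $K+\kappa$, where the $\lambda_j(\kappa)$ are the roots of $Q(\cdot,\kappa)$; see Lemma \ref{lem:expansion}. The following definition is therefore equivalent to those of \cite{FW,DL}.

\begin{definition}\label{def:points}
The pair $(K,E)$ is:
\begin{itemize}
\item an $m$-fold quadratic point if $m\geq2$ and $Q=\lambda^m$;
\item a Dirac point if $n=2$ and $Q=\lambda^2-a\|\kappa\|^2$ with $a>0$;
\item a basin point if $n=3$ and $Q=\lambda^2-(v\cdot\kappa)^2$ with $v\in\R^3\setminus\{0\}$;
\item a three-fold Weyl point if $n=3$ and $Q=\lambda^3-4|\alpha|^2\|\kappa\|^2\lambda+16\Im(\alpha^3)\kappa_1\kappa_2\kappa_3$ with $\alpha\in\C\setminus\{0\}$.
\end{itemize}
\end{definition}

More generally, we call \emph{type} any set
\begin{equation}\label{eq:type}
\cT=\{f_1=\dots=f_r=0\}\setminus\{g_1=\dots=g_s=0\}
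\end{equation}
of homogeneous polynomials of a fixed degree $m$ in $(\lambda,\kappa)$, where the $f_i$ and $g_i$ are polynomial functions of the coefficients. We say that $(K,E)$ has type $\cT$ if $Q\in\cT$. Each item of Definition \ref{def:points} is described by a type (\S\ref{sec:types}). A subset of $\R$ is called \emph{discrete} if it meets each bounded interval in a finite set.

Our first result requires no symmetry and no genericity.

\begin{theorem}\label{thm:1}
Let $V\in C^\infty(\R^n,\R)$ be periodic and not constant, let $K\in\R^n$, and let $\cT$ be a type. Suppose that for uncountably many $z\in\R$, the operator $H_z$ has a point of type $\cT$ at the quasi-momentum $K$. Then:
\begin{enumerate}
\item for every $N$, the operator $H_z$ has at least $N$ points of type $\cT$ at $K$ for all $z$ outside a discrete set;
\item $H_z$ has infinitely many points of type $\cT$ at $K$ for all $z$ outside a countable set.
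\end{enumerate}
\end{theorem}

The hypothesis is clearly necessary as well, and it can be checked at small coupling. For instance, \cite[Theorem 5.1]{FW} states that it holds for Dirac points when $V$ is a honeycomb lattice potential whose Fourier coefficient $V_{1,1}$ is not zero.

\begin{corollary}
For such a potential and all but countably many $z\in\R$, the operator $H_z$ has infinitely many Dirac points at each vertex of the Brillouin zone.
\end{corollary}

We turn to the cubic lattices, which up to rotation and dilation are
\[
\Lambda^S=\Z^3,\qquad \Lambda^{BC}=\Z^3+\Z\big(\tfrac12,\tfrac12,\tfrac12\big),\qquad
\Lambda^{FC}=\Z^3+\Z\big(\tfrac12,\tfrac12,0\big)+\Z\big(0,\tfrac12,\tfrac12\big).
\]
A potential $V\in C^\infty(\R^3,\R)$ is \emph{invariant} if it is periodic with respect to the lattice under study and unchanged by the octahedral group $G$ of signed permutation matrices. We write $V=\sum_{\xi\in\Lambda^*}\widehat V(\xi)e^{i\xi\cdot x}$ and use the Cartesian labels $V_{pqr}=\widehat V(2\pi(p,q,r))$.

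A set of invariant potentials has \emph{infinite codimension} if for every $j$ there is a radius $R$ with the following property. The truncations of its elements to the frequencies $\|\xi\|\le R$ lie in a semialgebraic set of codimension at least $j$, in the space of all invariant trigonometric polynomials with those frequencies.

\begin{theorem}\label{thm:2}
For each cubic lattice $\Lambda$ there is a set $\cN$ of invariant potentials, closed in the uniform norm and of infinite codimension, with the following property. For every invariant $V\notin\cN$ and all $z\in\R$ outside a countable set, the band spectrum of $H_z$ has:
\begin{enumerate}
\item[(i)] infinitely many three-fold quadratic points if $\Lambda=\Lambda^S$;
\item[(ii)] infinitely many three-fold Weyl points, infinitely many two-fold quadratic points and infinitely many three-fold quadratic points if $\Lambda=\Lambda^{BC}$;
\item[(iii)] infinitely many basin points if $\Lambda=\Lambda^{FC}$.
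\end{enumerate}
For every $N$, there are at least $N$ points of each of these kinds for all $z$ outside a discrete set. Moreover, $V\notin\cN$ as soon as, respectively:
\begin{enumerate}
\item[(i)] $(V_{100}-V_{111})(V_{100}\mp V_{110})(V_{100}\pm2V_{110}+V_{111})\neq0$ for one choice of signs;
\item[(ii)] $V_{110}(V_{110}-V_{200})(2V_{110}+V_{200})\neq0$ (for the Weyl points, $V_{110}\ne0$ is enough);
\item[(iii)] $V_{111}^2\neq V_{200}^2$.
\end{enumerate}
\end{theorem}

These explicit conditions are among those imposed in \cite[\S4]{DL}. Thus Theorem \ref{thm:2} covers every potential treated there, and the case $N=2$ already contains \cite[Theorem 2]{DL}. It applies, for example, to $\sum_j\cos2\pi x_j$, to $\sum_{i<j}\cos2\pi x_i\cos2\pi x_j$ and to $\prod_j\cos2\pi x_j$, for the three lattices in turn.

One would like to have these conclusions at every coupling $z\neq0$. Our last result shows that this is false, even for the two points of \cite{DL}. Let $\sn(\cdot,\rho)$ be the Jacobi elliptic function of modulus $\rho\in(0,1)$, let $\omega$ be its real quarter period, and put
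\begin{equation}\label{eq:lame}
q_\rho(t)=4\omega^2\rho^2\sn^2(2\omega t,\rho),\qquad V_\rho(x)=q_\rho(x_1)+q_\rho(x_2)+q_\rho(x_3).
\end{equation}

\begin{theorem}\label{thm:3}
The potential $V_\rho$ is invariant for $\Lambda^S$. It satisfies the explicit condition (i) of Theorem \ref{thm:2} and the genericity conditions of \cite{DL}. Count points of the band spectrum over all quasi-momenta modulo $\Lambda^*$. Then:
\begin{enumerate}
\item for every integer $\ell\geq1$, the operator $-\Delta+\ell(\ell+1)V_\rho$ has at most $(2\ell+1)^3$ quadratic points;
\item for some $\rho\in(0,1)$, the operator $-\Delta+2V_\rho$ has exactly one three-fold quadratic point.
\end{enumerate}
\end{theorem}

In particular, the countable exceptional sets in Theorems \ref{thm:1} and \ref{thm:2} cannot be replaced by finite ones.

\subsection{Proofs}
The pairs $(z,\mu)\in\C^2$ for which $\mu$ is an $L^2_K$-eigenvalue of $H_z$ form an analytic curve, described in \S\ref{sec:curve}. The proof of Theorem \ref{thm:1}, given in \S\ref{sec:general}, has three steps.
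\begin{itemize}
\item[\textbf{1.}] The polynomial $Q$ varies holomorphically on each irreducible component of the curve. Hence all real eigenvalue branches on one component have the same type at generic couplings.
\item[\textbf{2.}] A component that carries only finitely many real branches is algebraic. It then produces eigenvalues $cz+e+\cO(1/z)$ for large complex $z$, with $c$ and $e$ real.
\item[\textbf{3.}] Such eigenvalues cannot exist along the imaginary axis. The eigenfunctions would converge to an eigenfunction of $-\Delta$ supported in $\{V=c\}$.
\end{itemize}
Theorems \ref{thm:2} and \ref{thm:3} are proved in \S\ref{sec:cubic}. By Theorem \ref{thm:1}, it suffices for Theorem \ref{thm:2} to create one singularity at small coupling, out of any eigenvalue of $-\Delta$. The lowest eigenvalue gives the explicit conditions. A sequence of higher eigenvalues, chosen by an arithmetic argument, gives the infinite codimension. Theorem \ref{thm:3} follows by separation of variables.

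\subsection{Relation to existing work}
Three-fold Weyl points were first obtained, for small potentials, by Guo, Zhang and Zhu \cite{GZZ}. The use of Rellich's theorem to follow singularities in real $z$ comes from \cite{DL}, as do the first-order computations on the lowest eigenvalue that we redo in \S\S\ref{sec:SC}--\ref{sec:FC}. Representation theory was used in this context by Berkolaiko and Comech \cite{BC}. Recently, Lyman and Weinstein \cite{LW} split a three-fold quadratic point of \cite{DL} into two Weyl points by means of a magnetic field. For point scatterers on a honeycomb lattice, Lee \cite{Lee} found infinitely many conical singularities. We are not aware of an earlier result of this kind for the smooth potentials of \cite{FW,DL}.

The idea that different eigenvalues are connected through complex values of the coupling is classical in one dimension. See Meixner and Sch\"afke \cite{MS} for the Mathieu equation, and Bender and Wu \cite{BW} and Eremenko and Gabrielov \cite{EG} for the quartic oscillator. For complex quasi-momentum and fixed coupling, Liu \cite{Liu} proved that the Bloch variety is irreducible modulo periodicity, using estimates along imaginary rays. We neither prove nor need irreducibility. The first half of Step 2 is a version of theorems of Lelong \cite{Le} and Ronkin \cite{Ro} on entire functions that have finitely many zeros on many parallel lines. We give a direct proof.

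\subsection{Future projects}
We have not determined the smallest possible set $\cN$. Some restriction is needed at the vertex. If $V$ is invariant for $\Lambda^S$ and periodic with respect to $\frac12\Z^3$, then the three half-period translations have eight joint eigenspaces in $L^2_{(\pi,\pi,\pi)}$. The coordinate reflections permute them transitively, so all multiplicities are divisible by $8$. We do not know whether the conclusion of Theorem \ref{thm:2} holds for every invariant potential whose exact period lattice is $\Lambda$.

Our proof also gives no growth rate for the number of singularities below a given energy, and we have no analogue of Theorem \ref{thm:3} for $\Lambda^{BC}$ or $\Lambda^{FC}$.

\section{Spectra of analytic families of operators}\label{sec:curve}

In \S\ref{sec:curve} and \S\ref{sec:general} we fix $V$ and $K$. We let $H_z$, $z\in\C$, act on $L^2_K$ with domain the Sobolev space $H^2_K$. Inner products are averages over a period cell and are conjugate-linear in the first argument.

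\subsection{Real eigenvalue branches}
The operators $H_z$ form a self-adjoint holomorphic family of type (A) with compact resolvent. By Rellich's theorem \cite[Theorem VII.3.9]{Ka}, there are real-analytic functions $\mu_\ell:\R\to\R$ and $\phi_\ell:\R\to L^2_K$ such that, for each real $z$, the $\phi_\ell(z)$ form an orthonormal basis and
\begin{equation}\label{eq:rellich}
H_z\phi_\ell(z)=\mu_\ell(z)\phi_\ell(z).
\end{equation}
This equation shows that $\phi_\ell$ is also analytic with values in $H^2_K$.

We call the distinct functions among the $\mu_\ell$ the \emph{branches}. For a branch $\mu$, let $\Pi_\mu(z)$ be the orthogonal projector on the span of the $\phi_\ell(z)$ with $\mu_\ell\equiv\mu$. It has constant finite rank and is analytic on $\R$.

\subsection{The spectral curve}
Let
\[
\Sigma=\big\{(z,\mu)\in\C^2:\ \mu\text{ is an eigenvalue of }H_z\big\}.
\]
This is a closed set. Pairing the eigenvalue equation with the eigenfunction gives
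\begin{equation}\label{eq:range}
|\Im\mu|\le\|V\|_\infty|z|,\qquad \Re\mu\geq-\|V\|_\infty|z|,\qquad (z,\mu)\in\Sigma.
\end{equation}

Let $p=(z_0,\mu_0)\in\Sigma$. For $z$ near $z_0$, the Riesz projector of $H_z$ for a small circle about $\mu_0$ has constant finite rank and is holomorphic with values in $\mathcal L(L^2_K,H^2_K)$; see \cite[\S VII.1.3]{Ka}. Near $p$, the set $\Sigma$ is the zero set of the characteristic polynomial of $H_z$ on the range of this projector. This polynomial is monic in $\mu$ with coefficients holomorphic in $z$. Let $P_1,\dots,P_k$ be its distinct irreducible monic factors at $p$. By Puiseux's theorem, $\Sigma\setminus\{p\}$ is near $p$ the disjoint union of the punctured discs $\{P_i=0\}\setminus\{p\}$, and each of them is an unbranched cover of a punctured disc in the $z$-plane.

We call $p$ \emph{regular} if near $p$ the set $\Sigma$ is the graph of one holomorphic function of $z$. By the previous paragraph, every compact set contains only finitely many irregular points. The regular points form a Riemann surface $\Sigma^\circ$ with local coordinate $z$. On $\Sigma^\circ$, the Riesz projector $\Pi(p)$ of the eigenvalue is holomorphic and has locally constant rank.

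A \emph{component} $\Gamma$ of $\Sigma$ is the closure of a connected component $\Gamma^\circ$ of $\Sigma^\circ$. Near any of its points $p$, it is the zero set of the product of some of the $P_i$. We denote the degree of this product by $\nu_\Gamma(p)$. At nearby points of $\Gamma$ other than $p$, the roots of the product are simple and $\nu_\Gamma=1$.

\begin{lemma}\label{lem:branches}
The graph of each branch $\mu$ lies in exactly one component. For $z$ outside a discrete subset of $\R$, the point $p=(z,\mu(z))$ is regular, and then $\Pi(p)=\Pi_\mu(z)$ and no other branch passes through $p$. If a component $\Gamma$ contains exactly $d<\infty$ branches, then
\begin{equation}\label{eq:count}
\sum_{\mu:\ (z,\mu)\in\Gamma}\nu_\Gamma(z,\mu)=d\qquad\text{for every }z\in\R.
\end{equation}
\end{lemma}

\begin{proof}
Let $p\in\Sigma$ have real first coordinate. By \eqref{eq:rellich}, the local characteristic polynomial at $p$ equals $\prod(\mu-\mu_\ell(z))$, taken over the indices $\ell$ whose graph passes through $p$. This holds for real $z$, and hence for complex $z$ by analytic continuation. So the factors $P_i$ correspond exactly to the branches through $p$, and $p$ is regular if and only if there is just one such branch.

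Each branch extends holomorphically to a connected neighborhood of $\R$, with graph in $\Sigma$. This graph remains connected when its isolated irregular points are removed, so it lies in exactly one component. Therefore $\nu_\Gamma(p)$ is the number of branches of $\Gamma$ through $p$. All the assertions follow.
\end{proof}

\section{Dispersion Surfaces of Schr\"odinger Operators: General Theory}\label{sec:general}

\subsection{Singularities and their types}\label{sec:types}
We first record the link between \eqref{eq:MQ} and the dispersion surfaces. It is a form of \cite[Theorem 1]{DL} in which the roots of $Q$ may be multiple.

\begin{lemma}\label{lem:expansion}
Let $z\in\R$ and let $E$ be an $L^2_K$-eigenvalue of $H_z$ of multiplicity $m$. For small $\kappa$, the $L^2_{K+\kappa}$-eigenvalues of $H_z$ near $E$ are
\[
E+\lambda_j(\kappa)+\cO(\|\kappa\|^2),\qquad j=1,\dots,m,
\]
where $\lambda_1(\kappa)\le\dots\le\lambda_m(\kappa)$ are the eigenvalues of $M(\kappa)$.
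\end{lemma}

\begin{proof}
On $L^2_{K+\kappa}$, the operator $H_z$ is unitarily equivalent to $H(\kappa)=H_z-2i\kappa\cdot\nabla+\|\kappa\|^2$ on $L^2_K$. Let $P(\kappa)$ be the spectral projector of $H(\kappa)$ for the eigenvalues near $E$. The map $J(\kappa)=P(\kappa)(\Pi P(\kappa)\Pi)^{-1/2}$ is unitary from $\cE$ onto the range of $P(\kappa)$. It is smooth in $\kappa$ with values in $\mathcal L(\cE,H^2_K)$, and $J(0)$ is the inclusion. Since $H_z-E$ vanishes on $\cE$,
\[
J(\kappa)^*\big(H(\kappa)-E\big)J(\kappa)=M(\kappa)+\cO(\|\kappa\|^2).
\]
Both the left-hand side and $M(\kappa)$ are Hermitian, so the min-max principle gives the result.
\end{proof}

Conversely, the expansion determines $Q$, because the $\lambda_j$ are positively homogeneous of degree one.

The four items of Definition \ref{def:points} correspond to the following sets, each of the form \eqref{eq:type}:
\begin{gather*}
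\{\lambda^m\},\qquad \{\lambda^2-a\|\kappa\|^2:\ a\neq0\},\qquad\{\lambda^2-\kappa\cdot A\kappa:\ A=A^\top,\ \operatorname{rank}A=1\},\\
\{\lambda^3-a\|\kappa\|^2\lambda+b\kappa_1\kappa_2\kappa_3:\ a\neq0\}.
\end{gather*}
Indeed, for real $z$ and $\kappa$ the polynomial $Q(\cdot,\kappa)$ has only real roots. This forces $a>0$, $b\in\R$ and $A=vv^\top$ with $v$ real. In the last case, taking $\kappa=(1,1,1)$ gives $b^2\le4a^3$. This is the condition for the existence of $\alpha$ with $4|\alpha|^2=a$ and $16\Im(\alpha^3)=b$.

\subsection{Strategy}
Theorem \ref{thm:1} rests on three lemmas, which we prove in \S\ref{sec:proofs}. The first one spreads a type along a component.

\begin{lemma}\label{lem:spread}
Let $\Gamma$ be a component and $\cT$ a type. Suppose that $(K,\mu(z))$ has type $\cT$ for some branch $\mu$ of $\Gamma$ and uncountably many $z\in\R$. Then for every branch $\widetilde\mu$ of $\Gamma$, the point $(K,\widetilde\mu(z))$ has type $\cT$ for all $z$ outside a discrete set.
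\end{lemma}

The other two together show that a component containing one branch contains infinitely many.

\begin{lemma}\label{lem:finite}
Suppose that a component contains exactly $d$ branches, with $1\le d<\infty$. Then there are $c,e\in\R$ such that $H_z$ has an eigenvalue $cz+e+\cO(|z|^{-1})$ for all large $z\in\C$.
\end{lemma}

\begin{lemma}\label{lem:imaginary}
Suppose that $V$ is not constant, and let $c,e\in\R$. There is no sequence $y_j\to+\infty$ such that $H_{iy_j}$ has an eigenvalue $icy_j+e+\cO(y_j^{-1})$.
\end{lemma}

\subsection{Proofs of Lemmas \ref{lem:spread}--\ref{lem:imaginary} and Theorem \ref{thm:1}}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:spread}]
For $p\in\Gamma^\circ$, define $Q_p$ by \eqref{eq:MQ}, using the Riesz projector $\Pi(p)$. Since $\Gamma^\circ$ is connected, the rank of $\Pi(p)$ is constant. By Newton's identities, the coefficients of $Q_p$ are polynomials in traces of products of the operators $\Pi(p)\partial_{x_i}\Pi(p)$. They are therefore holomorphic on $\Gamma^\circ$.

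By hypothesis and Lemma \ref{lem:branches}, we have $Q_p\in\cT$ for uncountably many $p\in\Gamma^\circ$. These points accumulate in $\Gamma^\circ$. With the notation of \eqref{eq:type}, every function $f_i(Q_p)$ thus vanishes identically on $\Gamma^\circ$, and at least one function $g_k(Q_p)$ does not.

Let $\widetilde\mu$ be a branch of $\Gamma$, and let $\widetilde Q_z$ be the polynomial defined by the projector $\Pi_{\widetilde\mu}(z)$. It is analytic in $z$ on all of $\R$, and it equals $Q_p$ whenever $p=(z,\widetilde\mu(z))$ is regular. The function $g_k(\widetilde Q_z)$ is not identically zero, since otherwise $g_k(Q_p)$ would vanish on an arc of $\Gamma^\circ$. Its zeros therefore form a discrete set. Outside these zeros and the irregular points, $(K,\widetilde\mu(z))$ has type $\cT$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:finite}]
Call the component $\Gamma$. The difficulty is that eigenvalues might come in from infinity, or escape to it, at finite complex couplings. Steps (2) and (3) rule this out.

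For $z\in\C$, list the numbers $\mu$ with $(z,\mu)\in\Gamma$ as $\gamma_1(z),\gamma_2(z),\dots$, by nondecreasing real part, repeating each $\nu_\Gamma(z,\mu)$ times. This is possible by \eqref{eq:range}. Set
\[
s_\ell(z)=\Re\big(\gamma_1(z)+\dots+\gamma_\ell(z)\big),
\]
with $s_\ell(z)=+\infty$ if the list has fewer than $\ell$ terms.

\emph{(1) The function $s_\ell:\C\to(-\infty,+\infty]$ is continuous and satisfies the local super-mean-value inequality.} Fix $z_0$, and a number $T$ different from all the $\Re\gamma_i(z_0)$. By \eqref{eq:range}, the set $\Gamma\cap\{|z-z_0|\le1,\ \Re\mu\le T\}$ is compact. Hence, for $z$ near $z_0$, the $\gamma_i(z)$ with real part less than $T$ are the roots of a monic polynomial with holomorphic coefficients. This polynomial is the product of the local equations of $\Gamma$ at the finitely many points involved.

If $s_\ell(z_0)<\infty$, we take $T>\Re\gamma_\ell(z_0)$, and $s_\ell$ is continuous at $z_0$ by continuity of roots. If $s_\ell(z_0)=\infty$, then near $z_0$ fewer than $\ell$ terms have real part below $T$. So $s_\ell\geq T-C$ there, with $C$ independent of $T$. This proves continuity.

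Now let $s_\ell(z_0)<\infty$. Suppose that $a$ terms of the list at $z_0$ have real part less than $\Re\gamma_\ell(z_0)$, and that $b$ terms have real part equal to it. Then $a<\ell\le a+b$. The sums $A(z)$ and $B(z)$ of the roots issuing from these two groups are holomorphic near $z_0$. The mean of the $\ell-a$ smallest of $b$ real numbers is at most the mean of all of them, so
\[
s_\ell(z)\le\Re\Big(A(z)+\frac{\ell-a}{b}B(z)\Big),
\]
with equality at $z_0$. The right-hand side is harmonic, which proves the claim. In particular, $\min(s_\ell,T)$ is continuous and superharmonic for every $T\in\R$.

\emph{(2) The list has at most $d$ terms for every $z$.} By \eqref{eq:count}, we have $s_{d+1}=+\infty$ on $\R$. Let $D$ be a half-disc $\{|z|<r,\ \pm\Im z>0\}$. By \eqref{eq:range}, $s_{d+1}\geq-C$ on $\overline D$ for some $C\geq0$. Choose $h$ continuous on $\overline D$, harmonic and positive in $D$, at most $1$, and zero on the circular arc. For $T>0$, the minimum principle gives
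\[
\min(s_{d+1},T)\geq Th-C\qquad\text{in }D.
\]
Letting $T\to\infty$, we obtain $s_{d+1}=+\infty$ in $D$, and so on all of $\C$.

\emph{(3) The list has exactly $d$ terms for every $z$.} The open set $\{s_d<\infty\}$ contains $\R$. By (1) and (2), the symmetric polynomials in $\gamma_1,\dots,\gamma_d$ are holomorphic on it. In particular, so is $\sigma=\gamma_1+\dots+\gamma_d$.

Define $F=e^{-\sigma}$ on this set and $F=0$ elsewhere. Since $|F|=e^{-s_d}$, the function $F$ is continuous, and it is holomorphic away from its zeros. By Rad\'o's theorem \cite[Theorem 12.14]{Ru}, such a function is entire. A zero of $F$ would be isolated, and $-\sigma$ would be a single-valued logarithm of $F$ on a punctured disc around it. This is impossible, so $s_d<\infty$ everywhere.

\emph{(4) $\Gamma$ is algebraic.} The function $\sigma$ is entire and $|\Im\sigma|\le C|z|$ by \eqref{eq:range}. So $\sigma$ is affine. Combining this with the lower bound on each $\Re\gamma_i$ in \eqref{eq:range}, we get $|\gamma_i(z)|\le C(1+|z|)$ for all $i$. By Liouville's theorem,
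\[
P(z,\mu)=\prod_{i=1}^d\big(\mu-\gamma_i(z)\big)
\]
is a polynomial of total degree $d$.

\emph{(5) Expansion at infinity.} The polynomial $w^dP(1/w,\eta/w)$ is monic in $\eta$, and its roots are real when $w$ is real and nonzero. Near $w=0$, write a root as a convergent Puiseux series $\eta=\sum_{k\geq0}c_kt^k$, where $t^r=w$ for some integer $r\ge1$. The series is real on the rays $\arg t=0$ and $\arg t=\pi/r$. Hence every $c_k$ is real, and $c_k=0$ unless $r$ divides $k$. Thus $\eta=c+ew+\cO(|w|^2)$ with $c,e\in\R$. The number $z\eta$, with $w=1/z$, is the required eigenvalue.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:imaginary}]
Suppose that there is such a sequence. Let $W=V-c$. The open set $\Omega=\{W\neq0\}$ is not empty. There are $u_j\in H^2_K$ with $\|u_j\|=1$ and
\begin{equation}\label{eq:strong}
(-\Delta-e)u_j+iy_jWu_j=\varepsilon_ju_j,\qquad|\varepsilon_j|\le C/y_j.
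\end{equation}
In terms of the Hermitian form $\fq(f,g)=\langle\nabla f,\nabla g\rangle-e\langle f,g\rangle$, this reads
\begin{equation}\label{eq:weak}
\fq(f,u_j)+iy_j\langle f,Wu_j\rangle=\varepsilon_j\langle f,u_j\rangle,\qquad f\in H^1_K.
\end{equation}
Taking $f=u_j$ and real parts gives $\fq(u_j,u_j)=\cO(y_j^{-1})$. So $(u_j)$ is bounded in $H^1_K$, and \eqref{eq:weak} yields
\begin{equation}\label{eq:Wweak}
|\langle f,Wu_j\rangle|\le Cy_j^{-1}\|f\|_{H^1_K}.
\end{equation}
If $\{W=0\}$ has measure zero, this already gives a contradiction by compactness. In general we need to bound $u_j$ in $H^2_K$.

\emph{(1) The functions $u_j$ are small on $\Omega$.} Define
\[
\cX=\{f\in H^1_K:\ Wf=0\},\qquad \cZ=\{\psi\in\cX:\ \fq(f,\psi)=0\text{ for all }f\in\cX\}.
\]
On $\cZ$ we have $\|\nabla\psi\|^2=e\|\psi\|^2$. Since $H^1_K$ embeds compactly in $L^2_K$, the space $\cZ$ is finite-dimensional (possibly zero). Write $u_j=\psi_j+v_j$, with $\psi_j\in\cZ$ and $v_j$ orthogonal to $\cZ$ in $L^2_K$. By \eqref{eq:weak},
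\begin{equation}\label{eq:qv}
|\fq(f,v_j)|=|\fq(f,u_j)|\le Cy_j^{-1}\|f\|,\qquad f\in\cX.
\end{equation}
Since $\fq(\psi_j,\psi_j)=0$, it follows that
\begin{equation}\label{eq:qvv}
\fq(v_j,v_j)=\fq(u_j,u_j)-2\Re\fq(\psi_j,u_j)=\cO(y_j^{-1}).
\end{equation}

We claim that $\|v_j\|^2=\cO(y_j^{-1})$. Otherwise $y_j\|v_j\|^2\to\infty$ along a subsequence, and then also $y_j\|v_j\|\to\infty$, because $\|v_j\|\le1$. By \eqref{eq:qvv}, the functions $v_j/\|v_j\|$ are bounded in $H^1_K$. A further subsequence converges, weakly in $H^1_K$ and strongly in $L^2_K$, to a unit vector $v$ orthogonal to $\cZ$. As $Wv_j=Wu_j$, the bound \eqref{eq:Wweak} gives $Wv=0$. The bound \eqref{eq:qv} gives $\fq(f,v)=0$ for all $f\in\cX$. So $v\in\cZ$, which is absurd.

The claim and \eqref{eq:qvv} show that
\begin{equation}\label{eq:vsmall}
\|v_j\|^2_{H^1_K}=\cO(y_j^{-1}).
\end{equation}

\emph{(2) The sequence $(u_j)$ is bounded in $H^2_K$.} Take $f=Wu_j$ in \eqref{eq:weak}. The imaginary part is
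\[
y_j\|Wu_j\|^2=(\Im\varepsilon_j)\langle Wu_j,u_j\rangle-\Im\langle u_j,\nabla W\cdot\nabla u_j\rangle.
\]
Now $\nabla W=0$ almost everywhere on $\{W=0\}$, while $u_j=v_j$ on the open set $\Omega$. We may therefore replace $u_j$ by $v_j$ in the last term. By \eqref{eq:vsmall}, the right-hand side is $\cO(y_j^{-1})$. Hence $\|y_jWu_j\|\le C$, and \eqref{eq:strong} gives $\|\Delta u_j\|\le C$.

\emph{(3) Passage to the limit.} A subsequence of $(u_j)$ converges, weakly in $H^2_K$ and strongly in $L^2_K$, to a unit vector $u$ with $Wu=0$. On $\Omega$ we have $u=0$, and so $(-\Delta-e)u=0$ there. On the complement of $\Omega$, equation \eqref{eq:strong} reads $(-\Delta-e)u_j=\varepsilon_ju_j$. Taking weak limits, we find $(-\Delta-e)u=0$ almost everywhere on this set too.

Thus $u$ is an eigenfunction of $-\Delta$ on $L^2_K$, that is, a finite sum of plane waves. It vanishes on $\Omega$, so $u=0$. This is a contradiction.
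\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
There are countably many branches. So for one branch $\mu$, the point $(K,\mu(z))$ has type $\cT$ for uncountably many $z$. By Lemmas \ref{lem:finite} and \ref{lem:imaginary}, the component of $\mu$ contains infinitely many branches $\mu^{(1)},\mu^{(2)},\dots$. By Lemmas \ref{lem:branches} and \ref{lem:spread}, there are discrete sets $D_j$ such that, for $z\notin D_j$, the point $(K,\mu^{(j)}(z))$ has type $\cT$ and no other branch takes the value $\mu^{(j)}(z)$ at $z$. Assertion (1) holds outside $D_1\cup\dots\cup D_N$, and assertion (2) holds outside $\bigcup_jD_j$.
\end{proof}

\section{Schr\"odinger Operators Invariant Under Cubic Lattices}\label{sec:cubic}

\subsection{Geometry of cubic lattices}
The dual lattices consist of the vectors $2\pi(p,q,r)$ with $p,q,r\in\Z$, where $p+q+r$ is even for $\Lambda^{BC}$, and $p\equiv q\equiv r\pmod2$ for $\Lambda^{FC}$. All three contain $4\pi\Z^3$.

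A \emph{shell} is a nonempty set $S=\{k\in K+\Lambda^*:\|k\|=R\}$. We denote by $S_0$ the shell through $K$. We treat the five cases of Table \ref{tab:cases}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Case & $\Lambda$ & $K/\pi$ & $S_0/\pi$ & $m$ & Singularity\\
\hline
S & $\Lambda^S$ & $(1,1,1)$ & $\{\pm1\}^3$ & 3 & quadratic\\
B1 & $\Lambda^{BC}$ & $(1,1,1)$ & $\{\epsilon\in\{\pm1\}^3:\epsilon_1\epsilon_2\epsilon_3=1\}$ & 3 & three-fold Weyl\\
B2 & $\Lambda^{BC}$ & $(0,0,2)$ & $\pm2e_1,\ \pm2e_2,\ \pm2e_3$ & 3 & quadratic\\
B3 & $\Lambda^{BC}$ & $(0,0,2)$ & $\pm2e_1,\ \pm2e_2,\ \pm2e_3$ & 2 & quadratic\\
F & $\Lambda^{FC}$ & $(0,2,1)$ & $(0,\pm2,1),\ (\pm2,0,-1)$ & 2 & basin\\
\hline
\end{tabular}
\medskip
\caption{The five cases. Here $e_1,e_2,e_3$ is the standard basis of $\R^3$.}\label{tab:cases}
\end{table}

The group $G_K=\{g\in G:gK\in S_0\}$ acts unitarily on $L^2_K$ by $g_*f(x)=f(g^\top x)$. This action commutes with $H_z$, and
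\begin{equation}\label{eq:equivariance}
g_*(\kappa\cdot\nabla)g_*^{-1}=(g\kappa)\cdot\nabla.
\end{equation}

We identify a function $f$ on a shell $S$ with $\sum_{k\in S}f(k)e^{ik\cdot x}$. Then $\C^S$ is an eigenspace of $-\Delta$, on which $-i\nabla$ acts as multiplication by $k$. The compression of $V$ to $\C^S$ is the Hermitian matrix
\[
B_S(V)=\big(\widehat V(k-k')\big)_{k,k'\in S},
\]
which commutes with $G_K$.

\subsection{Proof outline for Theorem \ref{thm:2}}
Fix one of the five cases.

\begin{definition}
A $G_K$-invariant subspace of $H^2_K$, with orthogonal projector $\Pi$, is \emph{admissible} if it is irreducible of dimension $m$ and, in cases B1 and F, if in addition $\Pi\nabla\Pi\neq0$. An invariant potential $V$ \emph{splits} the shell $S$ if some eigenspace of $B_S(V)$ is admissible.
\end{definition}

Here an eigenspace always means the full space of eigenvectors for one eigenvalue. We will use repeatedly that an invariant subspace is irreducible if and only if the integer
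\begin{equation}\label{eq:character}
|G_K|^{-1}\sum_{g\in G_K}|\Tr(g_*\Pi)|^2
\end{equation}
equals $1$. In particular, irreducibility is preserved along continuous families of invariant subspaces.

\begin{lemma}\label{lem:symmetry}
If $z\in\R$ and the eigenspace of an $L^2_K$-eigenvalue $E$ of $H_z$ is admissible, then $(K,E)$ is the singularity listed in Table \ref{tab:cases}.
\end{lemma}

\begin{proof}
By \eqref{eq:equivariance}, we have $g_*M(\kappa)g_*^{-1}=M(g\kappa)$ for $g\in G_K$.

In cases S, B2 and B3, the central element $-I$ belongs to $G_K$. By Schur's lemma it acts on the eigenspace as a scalar. Hence $M(\kappa)=M(-\kappa)$, so $M=0$.

In case B1, the group $G_K$ consists of the signed permutations with an even number of minus signs. Its invariant polynomials of degrees $1$, $2$ and $3$ are the multiples of $0$, $\|\kappa\|^2$ and $\kappa_1\kappa_2\kappa_3$. Since $Q(\lambda,g\kappa)=Q(\lambda,\kappa)$, we get $Q=\lambda^3-a\|\kappa\|^2\lambda+b\kappa_1\kappa_2\kappa_3$. Moreover $2a\|\kappa\|^2=\Tr M(\kappa)^2$, so $a\neq0$.

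In case F, every element of $G_K$ preserves the third axis. So $\operatorname{diag}(-1,-1,1)\in G_K$ is central, and Schur's lemma gives $M(e_1)=M(e_2)=0$. The map $x\mapsto(x_2,-x_1,-x_3)$ belongs to $G_K$ and conjugates $M(e_3)$ to $-M(e_3)$. Thus $M(e_3)$ is nonzero, Hermitian and traceless, and $Q=\lambda^2-a\kappa_3^2$ with $a>0$.
\end{proof}

\begin{lemma}\label{lem:split}
If $V$ splits some shell, then conclusions (1) and (2) of Theorem \ref{thm:1} hold for the singularity listed in Table \ref{tab:cases}.
\end{lemma}

\begin{proof}
Let $S$ be the shell and $R$ its radius. Let $\cF$ be the admissible eigenspace of $B_S(V)$ and $\beta$ its eigenvalue. The potential is not constant: otherwise $\cF=\C^S$, which contains the invariant function $1$ and is not irreducible of dimension $m\geq2$.

The vectors $\phi_\ell(0)$ with $\mu_\ell(0)=R^2$ form a basis of $\C^S$. Differentiating \eqref{eq:rellich} at $z=0$ and projecting on $\C^S$ gives $B_S(V)\phi_\ell(0)=\mu_\ell'(0)\phi_\ell(0)$. Let $\cF(z)$ be the span of the $\phi_\ell(z)$ with $\mu_\ell(0)=R^2$ and $\mu_\ell'(0)=\beta$. Then $\cF(0)=\cF$.

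If $\varepsilon>0$ is small enough, then for all small $z\neq0$ the space $\cF(z)$ is the spectral subspace of $H_z$ for the interval of radius $\varepsilon|z|$ about $R^2+\beta z$. So it is $G_K$-invariant, and by continuity it is admissible. By Schur's lemma, $H_z$ acts on it as a scalar, so it is an eigenspace. Lemma \ref{lem:symmetry} gives the singularity for all small $z\neq0$, and Theorem \ref{thm:1} applies.
\end{proof}

We now define $\cN$. In each case, consider the set of invariant potentials that split no shell. This set is $\cN$ for $\Lambda^S$ and for $\Lambda^{FC}$. For $\Lambda^{BC}$, we let $\cN$ be the union of the three sets from cases B1, B2 and B3. By Lemma \ref{lem:split}, the conclusions of Theorem \ref{thm:2} hold for $V\notin\cN$. Two things remain to be proved:
\begin{itemize}
\item the explicit conditions imply that $V$ splits $S_0$ (\S\S\ref{sec:SC}--\ref{sec:FC});
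\item the set $\cN$ is closed and has infinite codimension (\S\ref{sec:codim}).
\end{itemize}

In the next three subsections, $B=B_{S_0}(V)-V_{000}$, and $k_1,k_2,k_3$ denote the coordinate functions on $S_0$.

\subsection{Proof of Theorem \ref{thm:2} for the simple cubic lattice}\label{sec:SC}
Two points of $S_0$ that differ in one, two or three signs are coupled by $a=V_{100}$, $b=V_{110}$ or $c=V_{111}$, respectively. Hence $B$ acts as a scalar on each of the following spaces:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
\spa(1)&\spa(k_1,k_2,k_3)&\spa(k_2k_3,k_1k_3,k_1k_2)&\spa(k_1k_2k_3)\\
\hline
3a+3b+c&a-b-c&-a-b+c&-3a+3b-c
\end{array}
\]
The two middle spaces are irreducible. Indeed, the diagonal matrices of $G_K=G$ act on their basis vectors by distinct characters, and the cyclic permutations of the coordinates permute these vectors. The first of the two is a full eigenspace if $(a-c)(a-b)(a+2b+c)\neq0$. The second is a full eigenspace if $(a-c)(a+b)(a-2b+c)\ne0$. This gives condition (i).

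\subsection{Proof of Theorem \ref{thm:2} for the body-centered cubic lattice}\label{sec:BC}
Let $a=V_{110}$ and $b=V_{200}$.

In case B1, any two distinct points of $S_0$ are coupled by $a$. So $B$ equals $3a$ on the constants and $-a$ on $\spa(k_1,k_2,k_3)$. The latter space is irreducible, as in \S\ref{sec:SC}. The compression of $-i\partial_{x_3}$ to it is not zero, because $\sum_{k\in S_0}k_1k_2k_3=4\pi^3$. Thus $V$ splits $S_0$ if $a\neq0$.

In cases B2 and B3, opposite points of $S_0$ are coupled by $b$ and all other pairs by $a$. The action of $B$ is:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
\spa(1)&\spa(k_1^2-k_2^2,\ k_2^2-k_3^2)&\spa(k_1,k_2,k_3)\\
\hline
4a+b&b-2a&-b
\end{array}
\]
The middle space carries the irreducible two-dimensional representation of the permutations of the coordinates. It is a full eigenspace if $a(a-b)\neq0$. The last space is irreducible, and it is a full eigenspace if $(a-b)(2a+b)\neq0$. This gives condition (ii).

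\subsection{Proof of Theorem \ref{thm:2} for the face-centered cubic lattice}\label{sec:FC}
Points of $S_0$ with the same third coordinate are coupled by $b=V_{200}$, and the other pairs by $a=V_{111}$. The action of $B$ is:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
\spa(1)&\spa(k_3)&\spa(k_1,k_2)\\
\hline
b+2a&b-2a&-b
\end{array}
\]
The last space is irreducible, since $G_K$ contains $\operatorname{diag}(-1,1,1)$ and $x\mapsto(x_2,-x_1,-x_3)$. The operator $-i\partial_{x_3}$ multiplies the function $k_2$ by $\pi$, so its compression is not zero. This space is a full eigenspace if $a^2\neq b^2$, which is condition (iii).

\subsection{The exceptional set}\label{sec:codim}
Again fix one of the five cases. Whether $V$ splits a shell of radius $R$ depends only on the $\widehat V(\xi)$ with $\|\xi\|\le2R$. It is also unchanged when $V$ is multiplied by a nonzero constant.

\begin{lemma}\label{lem:dense}
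Let $S$ be a shell. The invariant potentials that split $S$ form an open set in the uniform norm. In any finite-dimensional affine space of invariant potentials, they form a semialgebraic set that is either empty or dense.
\end{lemma}

\begin{proof}
Under a small change of $V$, an admissible eigenspace of $B_S(V)$ moves continuously as an invariant spectral subspace. It stays admissible, and it stays an eigenspace by Schur's lemma. This proves openness.

The potential $V$ splits $S$ if and only if there are $\beta\in\R$ and an orthogonal projector $\Pi$ on $\C^S$ such that
\[
\Tr\Pi=m,\qquad B_S(V)\Pi=\beta\Pi,\qquad\det\big(B_S(V)-\beta+\Pi\big)\neq0,
\]
the quantity \eqref{eq:character} equals $1$, and $\Pi\nabla\Pi\neq0$ where this is required. By the Tarski--Seidenberg theorem \cite[Chapter 2]{BCR}, this is a semialgebraic condition on $V$.

For density, suppose that $V$ splits $S$ and consider a line $V+tV'$. By Rellich's theorem for Hermitian matrices, $B_S(V+tV')$ has eigenvalues and orthonormal eigenvectors that are analytic in $t\in\R$. Let $\Pi(t)$ project on the $m$ eigenvectors that span the admissible eigenspace at $t=0$. By the first paragraph, their eigenvalues agree and $\Pi(t)$ commutes with $G_K$ for small $t$. Both facts extend to all $t$ by analyticity, and the range of $\Pi(t)$ stays irreducible. The remaining conditions are that the other eigenvalues differ from this one, and that $\Pi(t)\nabla\Pi(t)\neq0$ if required. They hold at $t=0$, and hence outside a discrete set. Every point of the affine space lies on a line through $V$, so density follows.
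\end{proof}

Lemma \ref{lem:dense} shows that $\cN$ is closed. To bound its codimension, we split high shells using only high frequencies. For $j\geq0$ let $N_j=49^j$, and let $S_j$ be the shell of radius $N_j\|K\|$.

\begin{lemma}\label{lem:scale}
For every $j\geq1$, the shell $S_j$ is split by an invariant trigonometric polynomial $U_j$ whose frequencies satisfy $2\pi N_j\le\|\xi\|\le4\pi N_j$.
\end{lemma}

\begin{proof}
Let $U$ be the invariant potential whose only nonzero Fourier coefficients, up to the action of $G$, are
\[
U_{100}=1\ \text{ for }\Lambda^S,\qquad U_{110}=1,\ U_{200}=3\ \text{ for }\Lambda^{BC},\qquad U_{200}=1\ \text{ for }\Lambda^{FC}.
\]
By \S\S\ref{sec:SC}--\ref{sec:FC}, the matrix $B_{S_0}(U)$ has an admissible eigenspace with a nonzero eigenvalue. This eigenvalue can be taken to be $1,-1,-3,1,-1$ in the five cases, in the order of Table \ref{tab:cases}.

Write $N=N_j$ and set $U_j(x)=U(Nx)$. Since $N\equiv1\pmod4$ and $4\pi\Z^3\subset\Lambda^*$, we have
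\begin{equation}\label{eq:congruence}
Nk-k\in\Lambda^*\qquad\text{for all }k\in\pi\Z^3.
\end{equation}
In particular $NS_0\subset S_j$.

Suppose that $k,k'\in S_j$ and $\widehat{U_j}(k-k')\neq0$. Then $k-k'=N\xi$, where $\xi\in2\pi\Z^3$ is parallel to an image of $(1,0,0)$ or $(1,1,0)$ under $G$. The integer vector $p=(k+k')/\pi$ is orthogonal to $\xi$, and
\[
\|p\|^2=N^2\big(4\|K\|^2-\|\xi\|^2\big)/\pi^2\in N^2\Z.
\]
Up to a signed permutation, $p$ equals $(0,s,t)$ or $(s,-s,t)$. So $N^2$ divides $s^2+t^2$ or $2s^2+t^2$. Neither $-1$ nor $-2$ is a square modulo $7$. Hence $7$ divides one of these forms only if it divides both $s$ and $t$. Repeating this argument gives $p\in N\Z^3$.

Now $2k=\pi p+N\xi$ and $N$ is odd, so $k\in N\pi\Z^3$. By \eqref{eq:congruence} applied to $k/N$, we get $k/N\in S_0$. In the same way $k'/N\in S_0$.

It follows that $B_{S_j}(U_j)$ is the direct sum of a copy of $B_{S_0}(U)$ on $\C^{NS_0}$ and the zero matrix. The identification of $\C^{NS_0}$ with $\C^{S_0}$ commutes with $G_K$ and multiplies $\nabla$ by $N$. Since the eigenvalue above is not zero, its eigenspace for $B_{S_j}(U_j)$ is admissible.
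\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:2}]
Let $X_j$ be the space of invariant trigonometric polynomials with frequencies $\|\xi\|\le5\pi N_j$. Write $X_j=X_{j-1}\oplus X_j'$, where $X_j'$ contains the new frequencies. Then $U_j\in X_j'$. Since $2\|K\|<5\pi$, whether $V$ splits $S_j$ depends only on its truncation to $X_j$.

Let $Y_j\subset X_j$ be the semialgebraic set of polynomials that split none of $S_1,\dots,S_j$, with $Y_0=X_0$. The projection $X_j\to X_{j-1}$ maps $Y_j$ into $Y_{j-1}$. Fix $V\in X_{j-1}$. By Lemmas \ref{lem:dense} and \ref{lem:scale}, the potential
\[
V+tU_j=t\,(U_j+t^{-1}V)
\]
splits $S_j$ when $t$ is large. By Lemma \ref{lem:dense} again, $Y_j\cap(V+X_j')$ has empty interior in $V+X'_j$, and so has dimension less than $\dim X_j'$.

The dimension of a semialgebraic set is at most the dimension of its projection plus the largest dimension of a fiber \cite[\S9.3]{BCR}. Hence $\dim Y_j\le\dim Y_{j-1}+\dim X_j'-1$. By induction, $Y_j$ has codimension at least $j$ in $X_j$. A potential that splits no shell has its truncation in $Y_j$ for every $j$. For $\Lambda^{BC}$ we take the union of the three sets $Y_j$, which still has codimension at least $j$. Thus $\cN$ has infinite codimension.
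\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}
The function $q_\rho$ in \eqref{eq:lame} is smooth, even and $1$-periodic, and it increases strictly on $[0,\frac12]$. So $V=V_\rho$ is invariant, $V_{110}=V_{111}=0$, and
\[
V_{100}=-\frac1\pi\int_0^{1/2}q_\rho'(t)\sin(2\pi t)\,dt\neq0.
\]
The four eigenvalues in \S\ref{sec:SC} are then $\pm V_{100}$ and $\pm3V_{100}$. They are distinct, which is the genericity condition of \cite[\S4.3]{DL}, and condition (i) holds.

Let $L=-d^2/dt^2+\ell(\ell+1)q_\rho$. Up to scaling, this is Lam\'e's operator. By Ince's theorem \cite{In}, \cite[Chapter VII]{MW}, exactly $2\ell+1$ of its periodic and antiperiodic eigenvalues are simple. We call them the \emph{edges}.

\emph{(1) Finitely many quadratic points.} The eigenspace of $-\Delta+\ell(\ell+1)V_\rho$ at $(k,E)$ is the direct sum, over $E_1+E_2+E_3=E$, of the tensor products of the eigenspaces of $L$ at $(k_i,E_i)$. For a product $u=u_1\otimes u_2\otimes u_3$ of unit vectors from these spaces,
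\[
\langle u,M(\kappa)u\rangle=2\sum_{i=1}^3\kappa_i\int_0^1\Im\big(\overline{u_i}\,u_i'\big)\,dt.
\]
The integrand is the Wronskian of $\Re u_i$ and $\Im u_i$, which is constant. It vanishes only if $u_i$ is a multiple of a real function.

Suppose that $(k,E)$ is a quadratic point, so that $M=0$. Then every element of every eigenspace of $L$ that occurs is a multiple of a real function. Such a space is one-dimensional and has $e^{ik_i}=\pm1$. So each $E_i$ is an edge, and it determines $k_i$ modulo $2\pi$. This leaves at most $(2\ell+1)^3$ pairs $(k,E)$.

\emph{(2) Exactly one three-fold quadratic point.} Let $\ell=1$, and let $a_1\le a_2<a_3\le\cdots$ be the antiperiodic eigenvalues of $L$. Direct differentiation shows that $\dn(2\omega t,\rho)$, $\cn(2\omega t,\rho)$ and $\sn(2\omega t,\rho)$ are eigenfunctions, with eigenvalues $4\omega^2\rho^2$, $4\omega^2$ and $4\omega^2(1+\rho^2)$. The first is positive and periodic. The other two are antiperiodic, with one zero per period. By oscillation theory, these are the three edges, and
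\[
a_1=4\omega^2,\qquad a_2=4\omega^2(1+\rho^2).
\]

By (1), the multiplicity of a quadratic point $(k,E)$ is the number of triples of edges, compatible with $k$, whose sum is $E$. There is only one periodic edge. So this number is at most $2$ unless $k=(\pi,\pi,\pi)$. At this quasi-momentum it equals $3$ only for $E=2a_1+a_2$ and $E=a_1+2a_2$.

The eigenvalue $2a_1+a_2$ has multiplicity exactly $3$, since $a_1<a_2<a_3$. Its eigenfunctions are all odd, so $M=0$ and it gives a three-fold quadratic point. On the other hand, $a_1+2a_2$ has multiplicity greater than $3$ if it equals $2a_1+a_3$, that is, if
\begin{equation}\label{eq:resonance}
a_2-a_1=a_3-a_2.
\end{equation}

Both sides of \eqref{eq:resonance} are continuous in $\rho$. As $\rho\to0$, the function $q_\rho$ tends to $0$ uniformly, so the left side tends to $0$ and the right side to $8\pi^2$. As $\rho\to1$, the left side $4\omega^2\rho^2$ tends to $+\infty$. The right side stays bounded, because the min-max principle gives
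\[
a_3\le9\pi^2+2\max q_\rho=9\pi^2+8\omega^2\rho^2\le9\pi^2+a_2.
\]
Hence \eqref{eq:resonance} holds for some $\rho\in(0,1)$. For this $\rho$, the only three-fold quadratic point is $\big((\pi,\pi,\pi),\,2a_1+a_2\big)$. \qed

\begin{thebibliography}{BCR98}

\bibitem[BW69]{BW} C.~M. Bender and T.~T. Wu, \emph{Anharmonic oscillator}, Phys. Rev. \textbf{184} (1969), 1231--1260.

\bibitem[BC18]{BC} G. Berkolaiko and A. Comech, \emph{Symmetry and Dirac points in graphene spectrum}, J. Spectr. Theory \textbf{8} (2018); arXiv:1412.8096.

\bibitem[BCR98]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem[DL24]{DL} A. Drouot and C. Lyman, \emph{Band spectrum singularities for Schr\"odinger operators}, arXiv:2410.02092.

\bibitem[EG09]{EG} A. Eremenko and A. Gabrielov, \emph{Analytic continuation of eigenvalues of a quartic oscillator}, Comm. Math. Phys. \textbf{287} (2009), 431--457.

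\bibitem[FW12]{FW} C.~L. Fefferman and M.~I. Weinstein, \emph{Honeycomb lattice potentials and Dirac points}, J. Amer. Math. Soc. \textbf{25} (2012), 1169--1220.

\bibitem[GZZ21]{GZZ} H. Guo, M. Zhang and Y. Zhu, \emph{Three-fold Weyl points in the Schr\"odinger operator with periodic potentials}, arXiv:2102.08728.

\bibitem[Inc40]{In} E.~L. Ince, \emph{Further investigations into the periodic Lam\'e functions}, Proc. Roy. Soc. Edinburgh \textbf{60} (1940), 83--99.

\bibitem[Kat95]{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1995.

\bibitem[Lee14]{Lee} M. Lee, \emph{Dirac cones for point scatterers on a honeycomb lattice}, arXiv:1402.5179.

\bibitem[Lel41]{Le} P. Lelong, \emph{Sur quelques probl\`emes de la th\'eorie des fonctions de deux variables complexes}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{58} (1941), 83--177.

\bibitem[Liu26]{Liu} W. Liu, \emph{Irreducibility of the Bloch variety for periodic Schr\"odinger operators in arbitrary dimension}, arXiv:2609.16763.

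\bibitem[LW26]{LW} C. Lyman and M.~I. Weinstein, \emph{Existence and stability of Weyl points}, arXiv:2610.40963.

\bibitem[MW66]{MW} W. Magnus and S. Winkler, \emph{Hill's Equation}, Interscience, 1966.

\bibitem[MS54]{MS} J. Meixner and F.~W. Sch\"afke, \emph{Mathieusche Funktionen und Sph\"aroidfunktionen}, Springer, 1954.

\bibitem[Ron72]{Ro} L.~I. Ronkin, \emph{Some questions on the distribution of zeros of entire functions of several variables}, Math. USSR-Sb. \textbf{16} (1972), 363--380.

\bibitem[Rud87]{Ru} W. Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, 1987.

\end{thebibliography}

\end{document}
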